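\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\e{\mathbf{e}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\QQ{\mathcal{Q}}
\def\diag{\operatorname{diag}}

\title{Nonuniqueness of Optimal Map Projections\\ for Convex Spherical Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milnor asked in 1969 whether a convex region of the sphere has a unique map projection of least distortion, and whether that projection is differentiable. We construct arbitrarily small, nearly round regions with smooth strictly convex boundary that have an infinite-dimensional family of optimal projections. Some of these projections are not differentiable, and none is twice differentiable throughout the interior. The examples also contradict the three properties of optimal projections recently conjectured by Petrunin. The main step is a rigidity theorem, proved with an equilibrium stress, which determines the least distortion exactly.
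\end{abstract}

\section{Main Result}
Let $M_k$ be the sphere of radius $1/k$, with geodesic distance $d$ and a base point $o$. A convex region is a compact, geodesically convex set $\Omega\subset M_k$ with nonempty interior. Its least distortion $\D(\Omega)$ is the smallest number $L$ for which some map $g:\Omega\to\R^2$ satisfies
\begin{equation}
d(x,y)\le|g(x)-g(y)|\le L\,d(x,y)\quad\mbox{for all}\quad x,y\in\Omega.\label{bilip}
\end{equation}
A map satisfying \eqref{bilip} with $L=\D(\Omega)$ is called an optimal projection. These notions are invariant under scaling, so a region of size $1$ in $M_k$ represents a region of size $k$ in the unit sphere.

Milnor \cite{Milnor} proved that optimal projections exist. For the disk of radius $1$ in $M_k$ he showed that the least distortion is $k/\sin k$, and that it is attained only by the azimuthal equidistant projection. For a general convex region he asked whether the optimal projection is unique up to similarity, whether it is differentiable, and whether its distortion is at most that of the disk of equal area. Petrunin \cite{Petrunin} recently proved the last statement. In \cite[Section 7]{Petrunin} he conjectured that an optimal projection $g$ of a convex region has the following properties.

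(a) Outside a closed set on which $dg$ is an isometry, $\Omega$ is foliated by geodesics that $g$ maps isometrically to segments.

(b) The local upper Lipschitz constant of $g$ tends to $\D(\Omega)$ at $\partial\Omega$.

(c) The image $g(\Omega)$ is convex.

\medskip
{\bf Assumption (P):} $0<\ep\le\ep_0$, $0<k\le\ep^3$ and $L=k/\sin k$, where $\ep_0>0$ is a sufficiently small absolute constant.
\medskip

Unless stated otherwise, $c,C>0$ and the constants in $O(\cdot)$ are absolute. We call a region nearly round if it lies between the disks of radii $1-C\ep$ and $1+C\ep$ about $o$.

\subsection{Rigidity Theorem}

\begin{thm}\label{thmrigid}
Under {\bf Assumption (P)} there is a nearly round convex region $D\subset M_k$ with $C^{1,1}$ boundary such that $\D(D)=L$. Its optimal projection $f$ is unique up to isometries of $\R^2$. Moreover:

{\rm(i)} $f$ is not twice differentiable at any point of four arcs in the interior of $D$.

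{\rm(ii)} There is a nonempty open subset of $D$ in which $df$ is nowhere an isometry and no geodesic segment is mapped isometrically.
\end{thm}

\subsection{Nonuniqueness on Smooth Convex Regions}

\begin{thm}\label{thmmain}
Under {\bf Assumption (P)} there is a nearly round convex region $\Omega\supsetneq D$, whose boundary is $C^\infty$ and has positive geodesic curvature, such that $\D(\Omega)=L$ and $f$ extends to an optimal projection of $\Omega$. Moreover, the following holds.

{\bf Nonuniqueness:} For each compact set $Z\subset\Omega\setminus D$ there is $c_Z>0$ such that $f+\psi$ is optimal for every $c_Z$-Lipschitz map $\psi:\Omega\to\R^2$ supported in $Z$. No two of these projections are similar.

{\bf Regularity:} Some optimal projections of $\Omega$ fail to be differentiable at interior points. None is twice differentiable throughout the interior.

{\bf Structure:} Every optimal projection of $\Omega$ violates {\rm(a)}, and some violate both {\rm(b)} and {\rm(c)}.
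\end{thm}

We do not decide whether every convex region has at least one optimal projection of class $C^1$, or at least one satisfying (b) and (c).

In the central part of $D$, the map $f$ is a fishbone map in the sense of \cite{Petrunin}. Near the boundary it has constant principal stretches. Such maps are governed by a hyperbolic system, see \cite{DY,GAE}. The division of $\Omega$ into a ruled part, a hyperbolic part and an unstressed part is analogous to Fox's solution \cite{Fox} of a convex problem, the plastic collapse of a clamped square plate. Equilibrium stresses are a classical tool for proving rigidity of frameworks of cables and struts \cite{Connelly}. Chen and Yao \cite{CY} combine a positive stress with a one-sided bound for the linear strain of a shell, and \eqref{cable} below is a case of their Lemma 2.2. Our stress takes both signs, and most of the work goes into excluding buckling of its compressed part.

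\section{Proof of Rigidity Theorem}
Put $\beta=\pi/4$, $\e=(0,1)$, $n_\theta=(\cos\theta,\sin\theta)$ and $\tau_\theta=(-\sin\theta,\cos\theta)$. We call a $2\pi$-periodic function symmetric if it is invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$. Integrals in an angular variable with no stated limits are over one period. Define a $C^1$ function $z$ by
\[
z(\theta)=\begin{cases}\ep\sin2\theta,&0\le\theta\le\beta,\\ \ep,&\beta\le\theta\le\pi/2,\end{cases}
\qquad z(-\theta)=-z(\theta),\quad z(\pi-\theta)=z(\theta).
\]
Then $j=z'\cos\theta$ is symmetric and $0\le j\le2\ep$.

Let $\xi$ be a unit speed geodesic of $M_k$ with $\xi(0)=o$. Identify the tangent planes along $\xi$ with $\R^2$ by parallel transport, so that $\xi'=\e$. For $0\le r<2$ let
\[
\Phi(\theta,r)=z(\theta)\e+rn_\theta\in\R^2,\qquad
\hat\Phi(\theta,r)=\exp_{\xi(z(\theta))}(rn_\theta)\in M_k.
\]
We call the curves $\theta=\mathrm{const}$ rays, and the segment $r=0$ the ridge. Let $\hat n,\hat\tau$ be the parallel transports of $n_\theta,\tau_\theta$ along the spherical rays. Then $\Phi_r=n_\theta$, $\hat\Phi_r=\hat n$, and the Jacobi equation gives
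\begin{equation}
\Phi_\theta=z'\sin\theta\,n_\theta+(j+r)\tau_\theta,\qquad
\hat\Phi_\theta=z'\sin\theta\,\hat n+J\hat\tau,\qquad
\nabla_\theta\hat n=J_r\hat\tau,\label{jacobi}
\end{equation}
where $J=j\cos kr+k^{-1}\sin kr$. By Lemma \ref{rays}, $\Phi\circ\hat\Phi^{-1}$ is a homeomorphism. It is isometric on the ridge and on each ray, and its differential sends $\hat n,\hat\tau$ to $n_\theta,\lambda\tau_\theta$, where
\begin{equation}
\lambda=\frac{j+r}{J},\qquad \lambda|_{r=0^+}=1,\qquad
\lambda_r=\frac{k^2}{J^2}\int_0^r(j+r')J\,dr'>0.\label{lambda}
\end{equation}
The function $k^{-2}(j+r-LJ)$ is analytic in $(j,r,k)$ and equals $(r^3+3jr^2-r-j)/6$ at $k=0$. It vanishes at $(j,r)=(0,1)$, where its derivatives in $j$ and $r$ are equal and nonzero. Hence $\lambda=L$ exactly at
\begin{equation}
r=R(\theta)=1-j+O(j^2),\label{R}
\end{equation}
and $R$ is an analytic function of $(j,k)$. Let $\gamma(\theta)=\Phi(\theta,R(\theta))$ and $\hat\gamma(\theta)=\hat\Phi(\theta,R(\theta))$. In both surfaces we call the set $r\le R(\theta)$ the core.

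We shall prove two theorems.

\begin{thm}\label{construct}
There are a nearly round convex region $D\subset M_k$ with $C^{1,1}$ boundary, a convex set $K\subset\R^2$ and a homeomorphism $f:D\to K$ satisfying \eqref{bilip}, with the following properties. In {\rm II} and {\rm III}, $v:K\to\R^2$ is an arbitrary Lipschitz map.

{\rm I.} $K$ consists of the core, over which $f=\Phi\circ\hat\Phi^{-1}$, and a set $H$ made of four layers attached along arcs of $\gamma$. Over the interior of $H$ the map $f$ is analytic, and $df$ sends an orthonormal frame $\hat n,\hat\tau$ to $n,L\tau$, where $n,\tau$ is orthonormal. The integral curves of $\hat n$ there have nowhere vanishing geodesic curvature.

{\rm II.} $f$ multiplies lengths along $\partial D$ by $L$. The curve $\partial K$ has a regular $2\pi$-periodic parametrization $\Gamma(u)$ with outer normal $n_{\Theta(u)}$, where $1/2\le\Theta'\le3$, and
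\begin{equation}
\int|v(\Gamma)-v(\gamma)|^2du\le C\int_H|\partial_nv|^2dx.\label{trace}
\end{equation}

{\rm III.} There are symmetric functions $\sigma,F_0$ and a function $\mu$ on $H$, all with values in $[1/2,3]$, and a function $0\le\nu\in L^1(H)$, such that $\int|F_0-1|du\le C\ep$ and
\begin{equation}
\int\sigma\,\tau_\Theta\cdot(v\circ\Gamma)'du
+\int_H\big(\nu\,\tau\cdot\partial_\tau v-\mu\,n\cdot\partial_nv\big)dx
=\int F_0\,n_u\cdot v(\gamma)\,du.\label{work}
\end{equation}
\end{thm}

\begin{thm}\label{unique}
Every map $g:D\to\R^2$ satisfying \eqref{bilip} with $L=k/\sin k$ is the composition of $f$ with an isometry of $\R^2$.
\end{thm}

{\bf Proof of Theorem \ref{thmrigid}:} By I, the best constants in \eqref{bilip} for $f$ are $1$ and $L$. So Theorem \ref{unique} gives both $\D(D)=L$ and uniqueness. The Jacobian of $f$ is $\lambda$ in the core and $L$ in the layers. By \eqref{lambda} it is not differentiable on the four interfaces, which proves (i). Inside a layer, a smooth curve whose length is preserved must be tangent to $\hat n$, so it is not a geodesic. This proves (ii). \qed

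\subsection{Proof of Theorem \ref{construct}}

\begin{lem}\label{local}
Let $f$ be a homeomorphism from a convex region in an open hemisphere of $M_k$ onto a convex subset of $\R^2$. Suppose that in the interior, off finitely many compact analytic arcs, $f$ is $C^1$ with singular values in $[1,L]$. Then \eqref{bilip} holds.
\end{lem}
\begin{proof}
Almost every geodesic segment meets the arcs in a finite set. Integrating along these segments and using continuity, we see that $f$ is $L$-Lipschitz. The images of the arcs therefore have finite length, so almost every straight segment meets them in a finite set. The same argument shows that $f^{-1}$ is $1$-Lipschitz.
\end{proof}

{\bf Step 1:} The layers.

In this step we use the analytic continuations of $z,j,R,\gamma,\hat\gamma$ from $[-\beta,\beta]$ to a slightly larger interval. By \eqref{jacobi} and \eqref{R},
\[
\gamma'(s)=an_s+(j+R)\tau_s,\qquad \hat\gamma'(s)=a\hat n+L^{-1}(j+R)\hat\tau,
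\]
where
\[
a(s)=z'\sin s+R'=4\ep\sin3s+O(\ep^2|s|).
\]
Thus $a(0)=0$ and $a>0$ on $(0,\beta]$. Put $c_k=k^2/(L^2-1)=3+O(k^2)$, and consider the system
\begin{equation}
A_u=-BP,\qquad B_s=AQ,\qquad P_u=c_kAB,\qquad Q_s=c_kAB\label{system}
\end{equation}
for functions of $(s,u)$, with the following data on the diagonal $u=s$:
\begin{equation}
A=a,\qquad B=j+R,\qquad P+Q=1,\qquad LP+L^{-1}Q=J_r(s,R(s)).\label{data}
\end{equation}
The last two conditions give $P=(LJ_r-1)/(L^2-1)$. This is analytic in $(s,\ep,k)$, also at $k=0$, and equals $-1$ at $\ep=k=0$.

The diagonal is noncharacteristic. The Cauchy--Kovalevskaya theorem gives a unique solution, analytic in $(s,u,\ep,k)$ on a fixed neighborhood of $\{u=s,\ |s|\le\beta,\ \ep=k=0\}$. For $|u-s|\le10\ep$ we have
\begin{equation}
A=O(\ep),\qquad B=1+O(\ep),\qquad P=-1+O(\ep),\qquad Q=2+O(\ep).\label{sizes}
\end{equation}
In particular $A_u=1+O(\ep)$. So $A$ vanishes on an analytic curve $u=U(s)$, with $s-U(s)=(1+O(\ep))a(s)$. Since $U(s)=s$ when $\ep=0$, we also have $U'=1+O(\ep)$. Let $u_*=U(\beta)$, and let $S=U^{-1}$ on $[0,u_*]$ and $S=\beta$ on $[u_*,\beta]$. Define
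\[
\Lambda=\{0\le s\le\beta,\ U(s)\le u\le s\}=\{0\le u\le\beta,\ u\le s\le S(u)\}.
\]
Then $A>0$ on $\Lambda$, except on the curve $u=U(s)$.

By \eqref{system} and \eqref{data} there are a function $\vartheta$ and a map $X$ into $\R^2$ with
\[
d\vartheta=P\,ds+Q\,du,\qquad dX=An_\vartheta\,ds+B\tau_\vartheta\,du,\qquad
\vartheta(s,s)=s,\quad X(s,s)=\gamma(s).
\]
Next put $\omega^1=A\,ds$, $\omega^2=L^{-1}B\,du$ and $\omega=LP\,ds+L^{-1}Q\,du$. Then \eqref{system} gives
\[
d\omega^1=\omega\wedge\omega^2,\qquad d\omega^2=-\omega\wedge\omega^1,\qquad d\omega=-k^2\omega^1\wedge\omega^2.
\]
These are the structure equations of $M_k$. Hence there are a map $\hat X$ into $M_k$ and an orthonormal frame $\hat n,\hat\tau$ along it with
\[
d\hat X=\omega^1\hat n+\omega^2\hat\tau,\qquad\nabla\hat n=\omega\,\hat\tau.
\]
By \eqref{jacobi} and \eqref{data}, they can be chosen to agree on the diagonal with $\hat\gamma$ and the frame of the core.

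By Lemma \ref{layers}, $X$ and $\hat X$ embed $\Lambda$ as layers lying outside the cores and attached along the arc $0\le\theta\le\beta$. Reflect these layers in the two coordinate axes, respectively in the two corresponding great circles. Let $K$ and $D$ be the unions of the cores with the four layers. Define $f=\Phi\circ\hat\Phi^{-1}$ on the core and $f=X\circ\hat X^{-1}$ on the first layer, and extend $f$ by reflection. This is a homeomorphism $D\to K$. Property I holds with $(n,\tau)=(n_\vartheta,\tau_\vartheta)$, since the integral curves of $\hat n$ have geodesic curvature $LP/A\ne0$.

\medskip
{\bf Step 2:} The boundary.

Let $\Gamma(u)=X(S(u),u)$ and $\Theta(u)=\vartheta(S(u),u)$ on $[0,\beta]$. Let $\Gamma=\gamma$ and $\Theta(u)=u$ on $[\beta,\pi/2]$, and extend by reflection. Define $\hat\Gamma=f^{-1}\circ\Gamma$. On $[0,\beta]$ we have $AS'=0$ at the points $(S(u),u)$. Therefore
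\[
\Gamma'=B\tau_\Theta,\qquad\hat\Gamma'=L^{-1}B\hat\tau,\qquad\Theta'=PS'+Q,
\]
and the curvatures of $\Gamma$ and $\hat\Gamma$ are
\begin{equation}
(PS'+Q)/B\qquad\mbox{and}\qquad(L^2PS'+Q)/B.\label{curv}
\end{equation}
By \eqref{sizes}, these curvatures and $\Theta'$ equal $1+O(\ep)$ on $(0,u_*)$ and $2+O(\ep)$ on $(u_*,\beta)$. On $[\beta,\pi/2]$ both curves are circular arcs of radius $1$.

Since $\Theta(0)=0$ and $\Theta(\beta)=\beta$, and likewise for the spherical frame, both curves are $C^1$, piecewise analytic Jordan curves with positive curvature. So $K$ and $D$ are convex; for $D$ use central projection. Both curves are within $O(\ep)$ of the circle of radius $1$. Lemma \ref{local} now gives \eqref{bilip}. Finally,
\[
v(\Gamma(u))-v(\gamma(u))=\int_u^{S(u)}\partial_nv\,A\,ds,\qquad dx=AB\,ds\,du,
\]
so \eqref{trace} follows from the Cauchy--Schwarz inequality. This proves II.

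\medskip
{\bf Step 3:} The stress.

We look for bounded Borel functions $F,G$ on $\Lambda$ and $\sigma$ on $[0,\beta]$ with
\begin{gather*}
G(s,u)=-\int_u^s(FP)(s,u')\,du',\qquad
\sigma(u)=1+\int_{S(u)}^\beta G(s,U(s))\,ds,\\
F(s,u)=\sigma(u)\Theta'(u)+\int_s^{S(u)}(GQ)(s',u)\,ds'.
\end{gather*}
Since $s-u=O(\ep)$ on $\Lambda$, this is an equation $F=\Theta'+TF$, where the linear operator $T$ has norm $O(\ep)$ for the supremum norm. It has a solution, and
\[
F=\Theta'+O(\ep),\qquad\sigma=1+O(\ep),\qquad G\ge0.
\]
The last inequality holds because $P<0$. The equations give $G_u=FP$ and $F_s=-GQ$. Hence
\[
(G\tau_\vartheta)_u=(Fn_\vartheta)_s,\qquad
(\sigma\tau_\Theta)'=-\big(GS'\tau_\vartheta+Fn_\vartheta\big)(S(u),u).
\]
Put $F_0(u)=F(u,u)$ on $[0,\beta]$ and $F_0=\sigma=1$ on $(\beta,\pi/2]$. Let $V=v\circ X$. We integrate the first term below by parts in $u$ and the second in $s$. As $G(s,s)=0$, this yields
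\[
\iint_\Lambda(G\tau_\vartheta\cdot V_u-Fn_\vartheta\cdot V_s)\,ds\,du
=\int_0^{\pi/2}\big[(\sigma\tau_\Theta)'\cdot v(\Gamma)+F_0\,n_u\cdot v(\gamma)\big]du.
\]
The integrand on the right vanishes for $u>\beta$.

Extend $\sigma$ and $F_0$ symmetrically, and add the four reflected identities. The function $\sigma\tau_\Theta$ is Lipschitz and periodic. One more integration by parts gives \eqref{work}, with $\mu=F/B$ and $\nu=G/A$. Here $\nu\,dx=GB\,ds\,du$ has finite mass. Since $\beta-u_*=O(\ep)$, we have $\int|F_0-1|du\le C\ep$. \qed

\subsection{Proof of Theorem \ref{unique}}
Put $h=g\circ f^{-1}$ and $v(x)=h(x)-x$. For $x,y\in K$ let $\hat d(x,y)=d(f^{-1}x,f^{-1}y)$. Then
\begin{equation}
\hat d(x,y)\le|h(x)-h(y)|\le L\hat d(x,y),\qquad L^{-1}|x-y|\le\hat d(x,y)\le|x-y|.\label{h}
\end{equation}
So $h$ changes squared distances by $O(k^2)$. By polarization with the points $(0,0)$, $(1/2,0)$, $(0,1/2)$, we may compose $g$ with an isometry so that
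\begin{equation}
|v|\le Ck^2\quad\mbox{on}\quad K.\label{sup}
\end{equation}
In particular the embedding $h$ preserves orientation.

We have $\int\Gamma\cdot\tau_\Theta\,d\Theta=0$ and $\int\Gamma\cdot n_\Theta\,d\Theta\ge\pi$. After a further rotation and then a translation, both of size $O(k^2)$, we may therefore also assume that
\begin{equation}
v(\Gamma)\cdot\tau_\Theta\quad\mbox{is orthogonal to}\quad1,\ \cos\Theta,\ \sin\Theta\quad\mbox{in}\quad L^2(d\Theta).\label{gauge}
\end{equation}
We must show that $v=0$.

Write $(n,\tau)=(n_\theta,\tau_\theta)$ in the core and $\lambda=L$ in $H$. In the frame $n,\tau$, \eqref{h} gives
\begin{equation}
\diag(1,\lambda^{-2})\le\nabla h^T\nabla h\le L^2\diag(1,\lambda^{-2})\quad\mbox{a.e. in}\quad K.\label{metric}
\end{equation}
We record the one-sided constraints that $v$ satisfies. First, $h$ does not increase length in the direction $\tau$ in $H$, nor along $\Gamma$. Thus
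\begin{equation}
\tau\cdot\partial_\tau v\le|\partial_\tau h|-1\le0\quad\mbox{in}\quad H,\qquad
t(u):=-\tau_\Theta\cdot(v\circ\Gamma)'\ge0.\label{cable}
\end{equation}
Second, $h$ does not decrease length in the direction $n$:
\begin{equation}
e:=\tfrac12(|\partial_nh|^2-1)=n\cdot\partial_nv+\tfrac12|\partial_nv|^2\ge0.\label{strut}
\end{equation}
Third, $\hat d$ equals the Euclidean distance on each ray of the core. If $x$ and $y=x+rn_u$, $r>0$, lie on the ray $\theta=u$, then
\begin{equation}
n_u\cdot(v(y)-v(x))\ge-|v(y)-v(x)|^2/(2r).\label{chord}
\end{equation}
In particular, with $\zeta(u)=v(z(u)\e)$ and $w(u)=v(\gamma(u))-\zeta(u)$,
\begin{equation}
\ell(u):=n_u\cdot w+|w|^2/(2R)\ge0.\label{ell}
\end{equation}
Fourth, $\hat d$ equals the Euclidean distance on the ridge. Write $v(y\e)=(p(y),q(y))$ for $|y|\le\ep$. By \eqref{h} and \eqref{sup},
\begin{equation}
q(y')-q(y)\ge-\frac{|p(y')-p(y)|^2}{y'-y}\quad\mbox{if}\quad y'-y\ge\ep/2.\label{ridge}
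\end{equation}
Finally, the distance to a nearby point of $M_k$ is convex along $\xi$. The first variation formula gives
\begin{equation}
\hat d(y\e,\Phi(u,r))\ge r-(y-z(u))\sin u\quad\mbox{for}\quad|y|\le\ep,\quad0<r\le R(u).\label{convex}
\end{equation}

Put $Y(u)=q(z(u))-q(-z(u))$. For every bounded symmetric function $\phi$,
\begin{equation}
\int\phi\,n_u\cdot\zeta\,du=2\int_0^{\pi/2}\phi\,Y\sin u\,du.\label{sym}
\end{equation}
We treat a small neighborhood $K_0$ of the ridge separately. Let
\[
r_0(u)=2\ep-\int_0^uz'(\theta)\sin\theta\,d\theta,\qquad
\gamma_0(u)=\Phi(u,r_0(u)),\qquad K_0=\Phi(\{r\le r_0\}).
\]
Then $r_0$ is symmetric, $\ep\le r_0\le2\ep$, and $\gamma_0'=(j+r_0)\tau_u$. Define
\begin{align*}
\LL&=\int t\,du+\int\ell\,du+\int_He\,dx+\int_0^{\pi/2}|Y|\sin u\,du,\\
\QQ&=\int_{K\setminus K_0}|\partial_nv|^2dx+\int|v(\Gamma)|^2du.
\end{align*}
Identity \eqref{work} will bound $\LL$ by quadratic terms. The next four lemmas show that these terms are at most $C\ep\LL$.

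Since $\int t\,du=-\int v(\Gamma)\cdot n_\Theta\,d\Theta$, we get from \eqref{sup} and \eqref{metric} that
\begin{equation}
\LL\le Ck^2\le C\ep^6.\label{apriori}
\end{equation}
In the core $dx=(j+r)\,dr\,du$. So \eqref{trace} and the Cauchy--Schwarz inequality along the rays give
\begin{equation}
\int|v(\gamma)|^2du\le C\QQ,\qquad\int|v(\gamma)-v(\gamma_0)|^2du\le C|\ln\ep|\,\QQ.\label{traces}
\end{equation}

\begin{lem}\label{lemzeta}
We have $\int(|\zeta|^2+|w|^2)du\le C\QQ+Ck^2\LL$.
\end{lem}
\begin{proof}
By \eqref{ell}, $n_u\cdot\zeta=n_u\cdot v(\gamma)-\ell+|w|^2/(2R)$, and $\ell+|w|\le Ck^2$. Since $\zeta(\pi-u)=\zeta(u)$, it follows that
\[
\int\big(p(z)^2\cos^2u+q(z)^2\sin^2u\big)du=\int(n_u\cdot\zeta)^2du
\le C\QQ+Ck^2\LL+Ck^4\int|\zeta|^2du.
\]
We have $z=\pm\ep$ wherever $|\cos u|\le\cos\beta$. So, up to a constant, the left side controls $|v(\pm\ep\e)|^2$ and $\int p(z)^2du$. It also controls the integral of $q(z)^2$ over $\{|z|\ge\ep/2\}$, where $|\sin u|\ge\sin(\pi/12)$. For $|y|\le\ep/2$, \eqref{ridge} and \eqref{sup} give
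\[
q(-\ep)-|p(y)-p(-\ep)|\le q(y)\le q(\ep)+|p(y)-p(\ep)|.
\]
Hence the left side is at least $c\int|\zeta|^2du$, and the last term on the right can be absorbed. The bound for $w$ follows from \eqref{traces}.
\end{proof}

We use the following theorem of Bezdek and Connelly \cite{BC}. If finitely many disks in the plane, of arbitrary radii, are rearranged so that no distance between two centers decreases, then the area of their union does not decrease.

\begin{lem}\label{leminner}
We have $\int_{K_0}\det\nabla v\,dx\ge-C\ep\LL-C\ep|\ln\ep|\,\QQ$.
\end{lem}
\begin{proof}
For $u,\theta\in[-\pi/2,\pi/2]$, the function $\theta\mapsto z(\theta)\sin u+r_0(\theta)$ has derivative $z'(\theta)(\sin u-\sin\theta)$. So it is largest at $\theta=u$. By \eqref{convex} and symmetry,
\[
|h(z(\theta)\e)-h(\gamma_0(u))|\ge r_0(u)-(z(\theta)-z(u))\sin u\ge r_0(\theta)\quad\mbox{for all}\quad u,\theta.
\]
Thus the Jordan domain $h(K_0)$ contains the disk with center $h(z(\theta)\e)$ and radius $r_0(\theta)$. The disks with centers $z(\theta)\e$ and the same radii cover $K_0$, and $h$ does not decrease distances on the ridge. Apply the Bezdek--Connelly theorem to increasing finite sets of values of $\theta$ with dense union. In the limit we obtain $|h(K_0)|\ge|K_0|$.

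Since $\det\nabla h=1+\operatorname{div}v+\det\nabla v$, it follows that
\[
\int_{K_0}\det\nabla v\,dx\ge-\int(j+r_0)\,n_u\cdot v(\gamma_0)\,du.
\]
By \eqref{chord} and \eqref{ell}, $n_u\cdot v(\gamma_0)\le n_u\cdot\zeta+\ell+|v(\gamma)-v(\gamma_0)|^2$. As $j+r_0\le4\ep$ is symmetric, \eqref{sym} and \eqref{traces} finish the proof.
\end{proof}

\begin{lem}\label{lemQ}
We have $\QQ+\int(|\zeta|^2+|w|^2)du\le C\ep\LL$.
\end{lem}
\begin{proof}
{\bf Step 1:} Upper bound for $\int_K\det\nabla v$.

We argue as in Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}. On $\Gamma$ write $v=v_1n_\Theta+v_2\tau_\Theta$. Let a dot denote $d/d\Theta$, and let $\|\cdot\|$ be the norm of $L^2(d\Theta)$. The function $m=\tau_\Theta\cdot\dot v=\dot v_2+v_1$ satisfies $\int|m|d\Theta=\int t\,du\le\LL$. Integration by parts and \eqref{sup} give
\[
2\int_K\det\nabla v\,dx=\int v\wedge\dot v\,d\Theta=\int(2v_1m+v_2^2-v_1^2)d\Theta\le2\|v_2\|^2-\|v\|^2+Ck^2\LL.
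\]
Let $\bar m$ be the mean of $m$, which is also the mean of $v_1$. Let $\chi$ be the primitive of $m-\bar m$ with $\chi(0)=0$. Then $|\chi|\le2\LL$, and the derivative of $v_2-\chi$ is $\bar m-v_1$. By \eqref{gauge}, $v_2$ contains only frequencies of modulus at least $2$. Therefore
\[
\|v_2\|^2=\int v_2(v_2-\chi)d\Theta+\int v_2\chi\,d\Theta
\le\tfrac12\|v_2\|\,\|v_1\|+Ck^2\LL\le\tfrac14\|v\|^2+Ck^2\LL.
\]
We conclude that
\begin{equation}
\int_K\det\nabla v\,dx\le-\tfrac14\int|v(\Gamma)|^2d\Theta+Ck^2\LL.\label{upper}
\end{equation}

{\bf Step 2:} Pointwise lower bound for $\det\nabla v$.

Write $\partial_nh=\alpha N$ and $\partial_\tau h=\alpha_1N+\alpha_2N^\perp$, where $\alpha=\sqrt{1+2e}$ and the frame $N,N^\perp$ is $n,\tau$ rotated through an angle $\varphi$. Since $h$ preserves orientation, $\alpha_2>0$. By \eqref{metric}, the matrix $\nabla h^T\nabla h-\diag(1,\lambda^{-2})$ is nonnegative, has size $O(k^2)$, and has first entry $2e$. Hence
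\[
0\le\alpha-1\le e\le Ck^2,\qquad\alpha_1^2\le Ck^2e,\qquad|\alpha_2-1|\le Ck^2.
\]
A direct computation gives
\begin{align*}
\det\nabla v&=(\alpha-1)(\alpha_2-1)+(\alpha+\alpha_2)(1-\cos\varphi)-\alpha_1\sin\varphi,\\
|\partial_nv|^2&=(\alpha-1)^2+2\alpha(1-\cos\varphi).
\end{align*}
As $|\alpha_1\sin\varphi|\le\alpha_1^2/2+1-\cos\varphi$, we obtain
\begin{equation}
\det\nabla v\ge\tfrac13|\partial_nv|^2-Ck^2e.\label{lower}
\end{equation}

{\bf Step 3:} Conclusion.

On almost every ray, \eqref{strut}, \eqref{chord} and \eqref{ell} give
\[
\int_{r_0}^Re\,dr\le\ell+\frac{|v(\gamma_0)-\zeta|^2}{2r_0}+\frac12\int_{r_0}^R|\partial_nv|^2dr.
\]
By \eqref{traces}, Lemma \ref{lemzeta} and $r_0\ge\ep$, this implies $\int_{K\setminus K_0}e\,dx\le C\ep^{-2}(\LL+\QQ)$. Integrate \eqref{lower} over $K\setminus K_0$, and use \eqref{upper} and Lemma \ref{leminner}. We get
\[
c\QQ\le C\ep\LL+C\ep|\ln\ep|\,\QQ+Ck^2\ep^{-2}(\LL+\QQ).
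\]
Since $k\le\ep^3$, it follows that $\QQ\le C\ep\LL$. Lemma \ref{lemzeta} gives the rest.
\end{proof}

The ridge has length $2\ep$, so \eqref{ridge} loses a factor $\ep^{-1}$. We therefore need a better bound for the oscillation of $p$ than Lemma \ref{lemQ} provides.

\begin{lem}\label{lemridge}
We have
\[
|p(\ep)-p(-\ep)|^2+\int_{-\beta}^\beta|p(z(u))-p(\ep)|^2du\le C\ep^2\LL.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lemQ} we may assume that $\LL>0$. For $|y|\le\ep$ let $\Delta=y-z(u)$ and $b=h(y\e)-h(z(u)\e)$, so that $|b|\le L|\Delta|$. By \eqref{convex},
\[
|Rn_u+w-b|^2\ge R^2-2R\Delta\sin u.
\]
Expanding the square and using $|Rn_u+w|^2=R^2+2R\ell$, we find
\begin{equation}
n_u\cdot\big(v(y\e)-\zeta(u)\big)\le\ell(u)+C|w(u)|^2+C\Delta^2.\label{cross}
\end{equation}

By \eqref{apriori} we can divide $[-\beta,0]$ and $[0,\beta]$ into intervals $I_i$ of a common length $\rho$, where
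\[
\sqrt\LL/\ep\le\rho\le2\sqrt\LL/\ep\le C\ep^2.
\]
Let $u,u'$ lie in the same interval or in adjacent intervals. Then $|z(u')-z(u)|\le4\ep\rho\le8\sqrt\LL$. Write $\zeta=(\zeta_1,\zeta_2)$, and apply \eqref{cross} with $y=z(u')$ at the two angles $u$ and $\pi-u$. This gives
\begin{equation}
\cos u\,|\zeta_1(u')-\zeta_1(u)|+\sin u\,\big(\zeta_2(u')-\zeta_2(u)\big)\le E(u),\label{pair}
\end{equation}
where
\[
E(u)=C\big(\ell(u)+\ell(\pi-u)+|w(u)|^2+|w(\pi-u)|^2+\LL\big).
\]
By Lemma \ref{lemQ}, $\int_{-\beta}^\beta E\,du\le C\LL$.

Suppose that $uu'>0$. Multiply \eqref{pair} by $|\sin u'|$, and add the inequality obtained from the result by exchanging $u$ and $u'$. The terms with $\zeta_2$ cancel. Since $|\sin(u+u')|\ge\max\{|\sin u|,|\sin u'|\}$, we obtain
\begin{equation}
|\zeta_1(u')-\zeta_1(u)|\le E(u)+E(u').\label{osc}
\end{equation}
If $uu'<0$, then $|u|\le\rho$, and \eqref{pair} gives $|\zeta_1(u')-\zeta_1(u)|\le2E(u)+C\ep\rho^2$. This case occurs for only one pair of intervals.

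Let $p_i$ be the mean of $\zeta_1$ on $I_i$. Averaging over $u\in I_i$ and $u'\in I_{i+1}$, we get
\[
\sum_i|p_{i+1}-p_i|\le C\LL/\rho+C\ep\rho^2\le C\ep\sqrt\LL.
\]
Since $z'(\pm\beta)=0$, the first and last of the $p_i$ differ from $p(-\ep)$ and $p(\ep)$ by at most $C\ep\rho^2\le C\ep\sqrt\LL$. Finally, $|\zeta_1-p_i|\le C\ep\rho$ on $I_i$, so \eqref{osc} gives
\[
\sum_i\int_{I_i}|\zeta_1-p_i|^2du\le C\ep\rho\int_{-\beta}^\beta E\,du\le C\ep^2\LL.
\]
These three estimates prove the lemma.
\end{proof}

{\bf Proof of Theorem \ref{unique}:} Let $Y_*=q(\ep)-q(-\ep)$. Then $Y=Y_*$ on $[\beta,\pi/2]$. On $[0,\beta]$ we write $Y=Y_1-Y_*$, where
\[
Y_1=[q(z)-q(-\ep)]+[q(\ep)-q(-z)].
\]
It follows that
\[
\int_0^{\pi/2}F_0Y\sin u\,du=\int_0^\beta F_0Y_1\sin u\,du+c_*Y_*,
\]
where, by III,
\[
c_*=\cos\beta-\int_0^\beta F_0\sin u\,du=\sqrt2-1+O(\ep)>0.
\]
Each difference in $Y_1$ and $Y_*$ is taken between points at distance at least $\ep$. By \eqref{ridge} and Lemma \ref{lemridge}, the negative parts satisfy $Y_*^-+\int_0^\beta Y_1^-du\le C\ep\LL$. With \eqref{sym} we obtain
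\begin{equation}
\int F_0\,n_u\cdot\zeta\,du\ge c\int_0^{\pi/2}|Y|\sin u\,du-C\ep\LL.\label{ridgework}
\end{equation}

Now substitute \eqref{cable}, \eqref{strut} and \eqref{ell} into \eqref{work}. Since $\nu\ge0$,
\[
\int\sigma t\,du+\int_H\mu e\,dx+\int F_0\ell\,du+\int F_0\,n_u\cdot\zeta\,du
\le\frac12\int_H\mu|\partial_nv|^2dx+\int\frac{F_0|w|^2}{2R}du.
\]
By \eqref{ridgework} and Lemma \ref{lemQ}, this gives $c\LL\le C\ep\LL$. For $\ep_0$ small we conclude that $\LL=0$.

Lemma \ref{lemQ} now gives $\QQ=0$ and $\zeta=0$. So $v$ vanishes on $\partial K$, on $K\setminus K_0$ and on the ridge. In particular $g(D)=K$. The $1$-Lipschitz map $g^{-1}:K\to D$ agrees with $f^{-1}$ at both ends of each ray of the core. The images of these ends are at a distance equal to the length of the ray. So $g^{-1}$ maps the ray isometrically onto the minimizing geodesic between them, as $f^{-1}$ does. Hence $g=f$. \qed

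\section{Nonuniqueness}
We call $\hat\Gamma([u_*,\beta])$ and its three mirror images the free arcs of $\partial D$. By \eqref{curv} their curvature is $2+O(\ep)$. The rest of $\partial D$ consists of four analytic arcs of curvature $1+O(\ep)$, each of which continues analytically past its endpoints. Indeed, two of them are circular. For the other two, uniqueness in \eqref{system}--\eqref{data} shows that $A$ is odd and $B,P,Q$ are even under $(s,u)\mapsto(-s,-u)$. So $\hat\Gamma([0,u_*])$ and its mirror image form the single analytic arc $\hat X(s,U(s))$, $|s|\le\beta$.

Parametrize a free arc counterclockwise by arc length $x\in[-l,l]$, where $l=O(\ep)$. Let $\kappa(x)$ be its geodesic curvature, and let $y$ be the signed distance in the outward direction. In these Fermi coordinates the metric of $M_k$ is
\[
W^2dx^2+dy^2,\qquad W=\cos ky+\kappa k^{-1}\sin ky.
\]
Let $n(x),\tau(x)$ be the outer normal and the tangent of the image arc. Since $S'=0$ in \eqref{curv}, this arc has the same curvature $\kappa$. Thus $f_x(x,0)=L\tau$, $n'=L\kappa\tau$ and $\tau'=-L\kappa n$. For $y\ge0$ define
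\begin{equation}
f(x,y)=f(x,0)+(y+k^2y^2)\,n(x)-4k^2xy^2\,\tau(x).\label{ext}
\end{equation}

\begin{lem}\label{slack}
There is $y_0=y_0(\ep,k)>0$ such that both singular values of \eqref{ext} lie in the open interval $(1,L)$ for $|x|\le l$ and $0<y\le y_0$.
\end{lem}
\begin{proof}
Here the constants in $O(y^i)$ may depend on $\ep$ and $k$. Put $b=4-L\kappa-L/2=3/2+O(\ep)$. Then
\[
W^{-1}f_x=\big(L-bk^2y^2+O(y^3)\big)\tau+O(y^2)\,n,\qquad f_y=(1+2k^2y)\,n-8k^2xy\,\tau.
\]
The Gram matrix $\mathsf G$ of these two vectors has entries
\begin{gather*}
\mathsf G_{11}=L^2-2Lbk^2y^2+O(y^3),\qquad\mathsf G_{12}=-8Lk^2xy+O(y^2),\\
\mathsf G_{22}=1+4k^2y+O(y^2).
\end{gather*}
Therefore
\begin{align*}
\det(\mathsf G-I)&=4k^2(L^2-1)y+O(y^2),\\
\det(L^2I-\mathsf G)&=\big[2Lbk^2(L^2-1)-64L^2k^4x^2\big]y^2+O(y^3).
\end{align*}
Since $L^2-1=k^2/3+O(k^4)$ and $x=O(\ep)$, the bracket equals $k^4(1+O(\ep))$. So both determinants are positive for small $y>0$. Both traces tend to $L^2-1>0$. Hence $I<\mathsf G<L^2I$.
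\end{proof}

{\bf Proof of Theorem \ref{thmmain}:} Near $x=\pm l$, the analytic continuations of the two arcs adjacent to the free arc are graphs $y=\eta_\pm(x)$. Comparing tangents and curvatures, we have
\[
\eta_\pm(\pm l)=\eta_\pm'(\pm l)=0,\qquad\eta_\pm''(\pm l)=1+O(\ep).
\]
Take $\eta$ from Lemma \ref{smooth}. Let $\Omega$ be the union of $D$, the collar $\{|x|\le l,\ 0\le y\le\eta(x)\}$ and its three mirror images. Its boundary is $C^\infty$, because $\eta=\eta_\pm$ near $\pm l$. Extend $f$ to the collars by \eqref{ext}.

For small $\eta$ the extension is injective on the four collars, since it is a local diffeomorphism along four disjoint embedded compact arcs. For $y>0$ the point $f(x,y)$ lies beyond the supporting line of $K$ at $f(x,0)$. So $f$ embeds $\Omega$.

Since $\eta''$ stays bounded, as $\|\eta\|_{C^1}\to0$ the curvatures of the graph of $\eta$ and of its image are
\[
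\kappa-\eta''+o(1)\qquad\mbox{and}\qquad\kappa-L^{-2}\eta''+o(1).
\]
As $\kappa=2+O(\ep)$ and $\eta''\le3/2$, we can fix $\eta\le\min\{y_0,\ep\}$ so that both are positive. Then $\partial\Omega$ has positive geodesic curvature, and $f(\partial\Omega)$ is a $C^1$, piecewise smooth Jordan curve with positive curvature. So $\Omega$ and $f(\Omega)$ are convex, and $\Omega$ is nearly round.

By Lemmas \ref{local} and \ref{slack}, $f$ satisfies \eqref{bilip} on $\Omega$. Since $\D(\Omega)\ge\D(D)=L$, it is optimal. By Theorem \ref{unique}, every optimal projection of $\Omega$ agrees with $f$ on $D$ up to an isometry.

\medskip
{\bf Nonuniqueness:} Let $Z\subset\Omega\setminus D$ be compact. On a neighborhood of $Z$ in $\Omega$, the singular values of $df$ lie in a compact subinterval of $(1,L)$. Take $x\in Z$ and $x'\in\Omega$. A fixed proportion of the geodesic from $x$ to $x'$ lies in that neighborhood. Likewise, a fixed proportion of the segment from $f(x)$ to $f(x')$ lies in its image. Hence there is $c_Z>0$ with
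\[
(1+c_Z)\,d(x,x')\le|f(x)-f(x')|\le(L-c_Z)\,d(x,x')\quad\mbox{for all}\quad x\in Z,\ x'\in\Omega.
\]
If $\psi$ is $c_Z$-Lipschitz and supported in $Z$, then $f+\psi$ satisfies \eqref{bilip} for these pairs of points. For all other pairs it agrees with $f$. So $f+\psi$ is optimal. A similarity relating two such maps fixes $K$ pointwise, so it is the identity.

\medskip
{\bf Regularity:} The set $\Omega\setminus D$ has interior points, and $\psi$ may be chosen nondifferentiable at such a point. The second assertion follows from Theorem \ref{thmrigid}(i).

\medskip
{\bf Structure:} By Theorem \ref{thmrigid}(ii), every optimal projection violates (a). Let $Z$ be a small closed neighborhood in $\Omega$ of a point of $\partial\Omega\setminus D$. Choose a smooth $\psi$ supported in $Z$, with small $C^1$ norm, whose second derivative along $\partial\Omega$ at that point is a large multiple of the outer normal of $f(\Omega)$. Then the boundary of $(f+\psi)(\Omega)$ has a point of negative curvature, so (c) fails. Near the points of $\partial\Omega\setminus(D\cup Z)$ we have $|d(f+\psi)|=|df|$, which stays below $L$ by Lemma \ref{slack}. So (b) fails as well. \qed

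\appendix
\section{Injectivity of the Coordinate Systems}

\begin{lem}\label{rays}
The maps $\Phi$ and $\hat\Phi$ are injective on $(\R/2\pi\mathbb Z)\times(0,2)$, and the images of this set miss the ridge. Hence $\Phi\circ\hat\Phi^{-1}$ is well defined, and is a homeomorphism on the image of each compact set of parameters.
\end{lem}
\begin{proof}
The rays $\theta=\pm\pi/2$ run along the axis, away from the ends of the ridge. The rays with $\cos\theta>0$ and those with $\cos\theta<0$ lie on opposite sides of the axis. So it suffices to consider $|\theta|<\pi/2$.

The distance to the axis is $r\cos\theta$ in the plane and $k^{-1}\arcsin(\sin kr\cos\theta)$ on the sphere. In both cases its level sets in $(-\pi/2,\pi/2)\times(0,2)$ are connected arcs. By \eqref{jacobi} the map is a $C^1$ local diffeomorphism. So the Fermi coordinate along the axis is strictly monotone on each of these arcs, which proves injectivity. For $r=0$, both maps identify exactly the angles with the same value of $z$. The last assertion follows by compactness.
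\end{proof}

\begin{lem}\label{layers}
The map $X$ is injective on $\Lambda$, and
\[
X(\Lambda)=\Phi\big(\{0\le\theta\le\beta,\ R(\theta)\le r\le R_1(\theta)\}\big),
\]
where $R_1$ is continuous, $R_1>R$ on $(0,\beta)$, and $R_1=R$ at $0$ and $\beta$. The curve $r=R_1(\theta)$ is the image of $s=S(u)$. The same holds for $\hat X$ and $\hat\Phi$, with another function $\hat R_1$.
\end{lem}
\begin{proof}
Continue $\Phi$ analytically from $|\theta|\le\beta$, and write $X(s,u)=\Phi(\theta(s,u),r(s,u))$. On the diagonal $\theta=s$, and $\theta_u=1$ by \eqref{jacobi} and \eqref{data}. So $\theta_u=1+O(\ep)$ on $\Lambda$. The function $\theta_*(s)=\theta(s,U(s))$ vanishes at $s=0$ and equals $s$ when $\ep=0$. Hence $\theta_*'=1+O(\ep)$. Also $\theta_*(s)<s$ for $0<s\le\beta$.

Thus $(s,\theta)$ are coordinates on $\Lambda$, ranging over $\{0\le s\le\beta,\ \theta_*(s)\le\theta\le s\}$. For fixed $\theta\in[0,\beta]$, the variable $s$ runs through an interval starting at $\theta$, which is a single point only for $\theta=0$ and $\theta=\beta$. In the interior of this interval
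\[
\frac{\partial r}{\partial s}\Big|_\theta=\frac{AB}{(j+r)\theta_u}>0.
\]
So $r$ increases strictly from $R(\theta)$, which proves the claim for $X$.

In normal coordinates at $o$, the metrics of $M_k$ depend analytically on $k$, also at $k=0$. The same estimates therefore hold for $\hat X$, with $LJ$ in place of $j+r$.
\end{proof}

\section{A Smoothing Lemma}

\begin{lem}\label{smooth}
Let $\eta_\pm$ be smooth near $\pm l$, with $\eta_\pm(\pm l)=\eta_\pm'(\pm l)=0$ and $0<\eta_\pm''(\pm l)<3/2$. Then there are functions $\eta\in C^\infty([-l,l])$, with arbitrarily small $C^1$ norm, such that $\eta=\eta_\pm$ near $\pm l$, $\eta>0$ on $(-l,l)$, and $-C\le\eta''\le3/2$.
\end{lem}
\begin{proof}
Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For small $\rho_->0$ put
\[
\eta(x)=\int_{-l}^x\chi\Big(\frac{x'+l}{\rho_-}\Big)\eta_-'(x')\,dx',\qquad-l\le x\le0.
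\]
On $[-l,-l+\rho_-]$ we have $0<\eta_-''\le3/2$ and $0\le\eta_-'\le3\rho_-/2$. Hence $-C\le\eta''\le3/2$ and $\|\eta\|_{C^1}\le C\rho_-$. For $x\ge-l+\rho_-$ the function $\eta$ is a positive constant, which depends continuously on $\rho_-$ and tends to $0$ with it. Define $\eta$ on $[0,l]$ in the same way from $\eta_+$, with a parameter $\rho_+$. Finally, choose $\rho_-$ and $\rho_+$ small and such that the two constants agree.
\end{proof}

\end{document}
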